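\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Coupled nonlinear oscillators: counting the metamorphoses of the $1:3$ resonance in the effective and in the exact equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $1:3$ resonance of a driven linear oscillator carrying a light bistable absorber. For weak forcing we determine the amplitude profile of the true periodic solutions, rather than of a harmonic approximation.

In this regime the Duffing equation has one singular point. The effective equation has at most three singular points and at most two isolas, whatever the parameters of the main oscillator. Both bounds are attained, and self-intersections and cusps occur. The exact equation obeys no such bound: we give a formula for the number of its isolas, which can be arbitrarily large.
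\end{abstract}

\section{Introduction}

The subject of this paper is a vibration absorber of mass $m_2$, attached by a damper and a double-well spring to a driven mass $m_1$:
\begin{equation}
\left.
\begin{array}{l}
m_1\ddot x_1+\nu\dot x_1+\alpha x_1+f_e=f\cos(\omega_0t),\qquad m_2\ddot x_2=f_e,\\
f_e=\alpha_e(x_2-x_1)-\gamma_e(x_2-x_1)^3-\nu_e(\dot x_2-\dot x_1)
\end{array}\right\}. \label{model}
\end{equation}
Okni\'nski and Kyzio{\l} reduced (\ref{model}) to an exact fourth-order equation and to an approximate effective equation \cite{OK06}. In \cite{KO12} they applied the Krylov-Bogoliubov-Mitropolsky (KBM) method to the $1:3$ resonance of the latter and derived equations for the singular points of the amplitude profile $A(\Omega)$, where the profile undergoes metamorphoses. They found an isolated point in the Duffing case and left the analysis of the effective equation for later. Their further papers treat the $1:1$ resonance, including the exact equation \cite{KO13}, degenerate points \cite{KO17} and bifurcation sets \cite{KO20}, and recently the $1:3$ resonance of the van der Pol oscillator \cite{KO26}. All these results concern approximate profiles.

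Rigorous results on subharmonics come from Melnikov's method. The existence threshold for the double-well Duffing equation is due to Greenspan and Holmes \cite{GrH}; see also \cite{GH,GBD}. Cenedese and Haller \cite{CH} gave local criteria for the birth and merging of isolas (closed, detached branches) in general mechanical systems. Such criteria do not tell how many metamorphoses a given system has. We answer this question for weak forcing; to our knowledge the counts obtained below are new.

Section 2 lists the equations. In Section 3 the true amplitude profile is brought to a normal form, by an argument of the same type as in \cite{CH}. Section 4 classifies the metamorphoses for the Duffing and the effective equations, and Section 5 counts the isolas of the exact equation. In Section 6 we find a self-intersection of the KBM profile of \cite{KO12} at finite damping. The last Section discusses the scope of the results.

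\section{Equation for the internal motion and its approximations}

The rescaled relative displacement $z$ satisfies \cite{OK06,KO12}
\begin{equation}
\hat{\mathcal L}\left(\tfrac{d^2z}{d\tau^2}+h\tfrac{dz}{d\tau}-z+z^3\right)+\kappa\left(H\tfrac{d}{d\tau}+a\right)\tfrac{d^2z}{d\tau^2}=\gamma\Omega^2\cos(\Omega\tau), \label{exact}
\end{equation}
where $\hat{\mathcal L}=\frac{d^2}{d\tau^2}+H\frac{d}{d\tau}+a$, $\kappa=m_2/m_1$ and $\gamma=G\kappa/(\kappa+1)$. Here $G$ measures the force, $h$ the damping of the absorber, and $H>0$, $a>0$ the damping and stiffness of the main oscillator. We put
\[
X=\Omega^2,\quad D=(X-a)^2+H^2X,\quad T(\Omega)=\frac{X}{\sqrt D},\quad \eta=\frac h\gamma,\quad \vartheta=\frac\kappa\gamma .
\]
The operator $\hat{\mathcal L}$ is invertible on periodic functions. After a shift of time, periodic solutions of (\ref{exact}) are therefore those of
\begin{equation}
\tfrac{d^2z}{d\tau^2}+h\tfrac{dz}{d\tau}-z+z^3+\vartheta\gamma\,\mathcal Kz=\gamma T(\Omega)\cos(\Omega\tau), \label{main}
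\end{equation}
with $\mathcal K=\hat{\mathcal L}^{-1}(H\frac d{d\tau}+a)\frac{d^2}{d\tau^2}$. This operator of order one multiplies $e^{i\nu\tau}$ by a number whose imaginary part is $H\nu T(\nu)^2$, so it is dissipative.

Setting $\vartheta=0$ gives the \emph{effective equation}. Setting also $a=H=0$, so that $T=1$, gives the \emph{Duffing equation}. We let $\gamma\to0$ with $\eta$ and $\vartheta$ of order one. In (\ref{exact}) this is the limit of a light absorber under a fixed force, since $\vartheta=(1+\kappa)/G$.

By a \emph{$1:3$ solution} we mean a solution of least period $6\pi/\Omega$ that visits both wells, i.e.\ takes both values $\pm1$. Its amplitude is $A=(\frac83\langle z^4\rangle)^{1/4}$, where $\langle\cdot\rangle$ is the mean; for a pure harmonic this is the usual amplitude. The \emph{amplitude profile} is the set of the corresponding points $(\Omega,A)$.

\section{Perturbation analysis of the $1:3$ resonance}

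For $\gamma=h=0$ the orbits surrounding both wells are
\[
z_0=\sqrt{2k^2/d}\;\mathrm{cn}(\tau/\sqrt d,k),\qquad d=2k^2-1\in(0,1).
\]
Let $K$, $\mathsf E$ be the complete elliptic integrals, $k'^2=1-k^2$, and $s=\pi K(k')/(2K(k))$, so that $0<s<\pi/2$. The energy, the period and the action $J=\oint(dz_0/d\tau)^2d\tau$ are
\begin{equation}
E=\frac{k^2k'^2}{d^2},\quad P=4K\sqrt d,\quad J=\frac{8(d\,\mathsf E+k'^2K)}{3d^{3/2}}=\frac P3\left(4E+\langle z_0^2\rangle\right). \label{EPJ}
\end{equation}
With $Q=E(E+\frac14)$, the derivative formulae for $K$, $\mathsf E$ and Legendre's relation give
\begin{equation}
\frac{dJ}{dE}=P,\qquad \frac{dP}{dE}=-\frac{3J}{16Q},\qquad \frac{ds}{dE}=\frac{\pi^2}{2QP^2}. \label{PF}
\end{equation}
In particular $J>J(0)=\frac83$, and each $\Omega>0$ selects exactly one orbit with $P=6\pi/\Omega$. Writing $\omega=\Omega/3$, this orbit is $Z_0(\omega\tau)$, where
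\[
Z_0(\varphi)=\sum_{\ell\ \mathrm{odd}}b_\ell\cos\ell\varphi,\qquad b_\ell=2\sqrt2\,\omega\sech(\ell s).
\]

Fix $\eta_0>0$, a compact interval $I$ of frequencies, and a compact set of parameters with $a,H>0$, $\vartheta\ge0$ (or the Duffing case). We consider $\eta\geq\eta_0$. Put $z=Z(\varphi)$, $\varphi=\omega\tau-\varphi_0$, and let primes in this Section denote $d/d\varphi$. Then (\ref{main}) reads
\begin{equation}
\omega^2Z''+h\omega Z'-Z+Z^3+\vartheta\gamma\mathcal KZ=\gamma T\cos(3\varphi+\psi),\qquad\psi=3\varphi_0. \label{Z}
\end{equation}
We fix $\varphi_0$ by requiring the first harmonic of $Z$ to be a positive multiple of $\cos\varphi$.

\emph{Construction of solutions.} We regard $(Z,h)$ as the unknowns. The operator $\mathcal M=\omega^2\partial_\varphi^2-1+3Z_0^2$ on $2\pi$-periodic functions is self-adjoint. Its kernel is spanned by $Z_0'$, because $dP/dE\neq0$. Since $\langle Z_0'\sin\varphi\rangle\ne0$, the map $(Y,h)\mapsto\mathcal MY+h\omega Z_0'$ is an isomorphism of $\{Y\in W^{2,2}:\langle Y\sin\varphi\rangle=0\}\times\mathbb R$ onto $L^2$. For small $\gamma$ the implicit function theorem gives a unique solution $(Z,h)$ near $(Z_0,0)$, analytic in $\Omega$, $\psi$, $\gamma$ and the parameters. It is a $1:3$ solution.

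Multiplying (\ref{Z}) by $Z'$ and averaging, we get
\begin{equation}
\eta\omega\langle Z'^2\rangle+\vartheta\langle Z'\mathcal KZ\rangle=T\langle Z'\cos(3\varphi+\psi)\rangle . \label{balance}
\end{equation}
Hence $\eta=\mathcal N(\Omega,\psi,\gamma)$, where $\mathcal N=RT\sin\psi-\vartheta\Lambda+O(\gamma)$ is analytic and
\begin{equation}
R=\frac{2\sqrt2\,\pi\Omega}{J}\sech3s,\qquad \Lambda=H\sum_{\ell\ \mathrm{odd}}c_\ell\,T(\ell\omega)^2,\qquad c_\ell=\frac{\ell^2b_\ell^2}{\sum_i i^2b_i^2}. \label{R}
\end{equation}
The function $R$ is the threshold of \cite{GrH}. Next, $\mathcal MZ_0=2Z_0^3$, so $4\langle Z_0^3(Z-Z_0)\rangle=2\langle Z_0\mathcal M(Z-Z_0)\rangle$. This yields
\begin{equation}
\tfrac38A^4=\langle Z_0^4\rangle+\gamma\left(Tb_3\cos\psi-2\vartheta\langle Z_0\mathcal KZ_0\rangle\right)+O(\gamma^2). \label{A}
\end{equation}

\emph{There are no other $1:3$ solutions.} Every $1:3$ solution satisfies (\ref{balance}), with $\langle Z'\mathcal KZ\rangle\ge0$ and $\langle|Z'|\rangle\ge2/\pi$. Therefore
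\begin{equation}
\eta\omega\langle Z'^2\rangle^{1/2}\le T,\qquad 2\eta\Omega\le3\pi T(\Omega). \label{apriori}
\end{equation}
Take a sequence of $1:3$ solutions with $\gamma\to0$, $\eta\geq\eta_0$ and $\Omega\in I$. By (\ref{apriori}), $h\to0$ and $Z$ is bounded in $W^{1,2}$, hence by (\ref{Z}) in $W^{2,2}$. A subsequence converges in $C^1$, and by (\ref{Z}) in $W^{2,2}$, to an unperturbed orbit that visits both wells. Let its least period be $2\pi/m$. By (\ref{balance}) its third harmonic is nonzero, so $m=1$ or $m=3$.

If $m=1$, the solutions are eventually those constructed above. If $m=3$, the same implicit function argument applies with $\sin3\varphi$ in the phase condition. Uniqueness then gives $Z(\varphi+2\pi/3)=Z(\varphi)$, which is excluded.

\emph{Normal form.} As $\Lambda\ge0$, the condition $\mathcal N\ge\eta_0$ confines $\psi$ to the interior of a fixed compact subinterval of $(0,\pi)$. On this subinterval $\mathcal N_{\psi\psi}<0$, and $A_\psi<0$ by (\ref{A}). Let $\Phi_\gamma(\Omega)$ be the maximum of $\mathcal N$, attained at $\psi_\gamma=\frac\pi2+O(\gamma)$. Then $U=\mathrm{sgn}(\psi-\psi_\gamma)\sqrt{\Phi_\gamma-\mathcal N}$ is analytic, with $U_\psi>0$. Finally, if $a>0$, the second inequality in (\ref{apriori}) confines $\Omega$ to a compact interval independent of $\gamma$. We have proved:

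\begin{theorem}
For small $\gamma>0$, $\eta\ge\eta_0$ and $\Omega\in I$, an analytic change of coordinates $(\Omega,A)\mapsto(\Omega,U)$ carries the amplitude profile onto the curve
\begin{equation}
U^2=\Phi_\gamma(\Omega)-\eta,\qquad \Phi_\gamma=\Phi+O(\gamma),\qquad \Phi=RT-\vartheta\Lambda , \label{normal}
\end{equation}
where $\Phi_\gamma$ is analytic in all its arguments. Each point represents exactly three $1:3$ solutions, which differ by shifts by $2\pi/\Omega$. If $a>0$ and $I$ is large enough, there are no $1:3$ solutions with $\eta\geq\eta_0$ and $\Omega\notin I$.
\end{theorem}

Thus the isolas lie over the intervals where $\Phi_\gamma>\eta$, and the singular points met as $h$ varies are the critical points of $\Phi_\gamma$. A nondegenerate maximum gives an isolated point, a nondegenerate minimum a self-intersection, and a double zero of $d\Phi_\gamma/d\Omega$ a cusp.

\section{Metamorphoses of the amplitude profiles: the Duffing and the effective equations}

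Now $\vartheta=0$, and we must count the critical points of $\Phi=RT$. We derive a polynomial system from (\ref{PF}), a device familiar from the study of zeros of Abelian integrals \cite{CL}. In this Section a dot denotes $d/d\ln\Omega$ and a prime denotes $d/dX$.

\subsection{The function $R$}

Let us define
\[
y=\frac{4P\sqrt Q}{3J},\qquad j=\frac{4P}{3J}\left(E+\tfrac18-\sqrt Q\right)>0,\qquad \xi=3y^2,\qquad v=\dot s .
\]
From $\dot P=-P$ and (\ref{PF}) we get $\dot E=4y\sqrt Q$, $\dot J=\xi J$, $v=8\pi^2/(3JP)$ and
\begin{equation}
\dot y=y\left[(1-y)(3y-1)+4j\right],\quad \frac{dj}{d\ln\Omega}=-(1+y)(1+3y)j,\quad \dot v=(1-\xi)v. \label{sys}
\end{equation}
Also $R=\frac9{\sqrt2}v\sech3s$. This tends to zero as $\Omega\to0$ and as $\Omega\to\infty$.

By (\ref{EPJ}), $y=4\sqrt Q/(4E+\langle z_0^2\rangle)$. For large $E$ the mean $\langle z_0^2\rangle$ is of order $\sqrt E$, so $y$ tends to $1$ from below. Put $n=\dot\xi/\xi=2\dot y/y$. At a zero of $n$ we have $\dot n<0$, since $j$ decreases. After such a zero $y$ would decrease forever, which is impossible. Hence $n>0$, and $\xi$ increases from $0$ to $3$. Substitution in (\ref{sys}) gives
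\begin{align}
\dot n&=-(1+3\xi)n-\tfrac23(1-3\xi)(3-\xi), \label{n}\\
w&\equiv\dot\xi-(\xi-1)(3-\xi)=3(1-y)^3(1+3y)+24y^2j>0. \label{w}
\end{align}

We now put $\sigma=-\dot R/R$, $p=3v\tanh3s$ and $r=9v^2\sech^23s$. Then
\begin{gather}
\sigma=\xi-1+p,\qquad \dot p=(1-\xi)p+r,\qquad \dot r=-2\sigma r, \label{pr}\\
\dot\sigma=\dot\xi+(1-\xi)p+r=w+r-(\xi-1)(\sigma-2). \label{sdot}
\end{gather}
The first form of $\dot\sigma$ for $\xi\le1$, and the second for $\xi>1$, show that
\begin{equation}
\dot\sigma>0\quad\text{wherever}\quad\sigma\le2. \label{mono}
\end{equation}

As $\Omega\to0$ we have $s,v\to0$ and $\sigma\to-1$. Since $\dot v<\dot s$ and $ds/d\Omega=4\pi/(9J)<\pi/6$, it follows that
\begin{equation}
v<s<\pi\Omega/6,\qquad r<(3s)^2\sech^23s\le\tfrac12,\qquad p>3v\tanh3v. \label{bounds}
\end{equation}
We need the values at two points. We have $(K,\mathsf E)=(4.84113,\,1.00217)$ for $k^2=0.999$ and $(2.90834,\,1.06047)$ for $k^2=0.95$, to five decimals \cite{AS}. Then (\ref{EPJ}) and (\ref{bounds}) give
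\begin{align}
k^2=0.999:&\quad 0.97<\Omega<0.98,\quad \xi<\tfrac1{12},\quad n>7,\quad v>0.5,\quad\sigma>0; \label{pt1}\\
k^2=0.95:&\quad 0.996<\xi<1,\quad j<0.22,\quad 0.694<v<0.695,\quad\sigma>2. \label{pt2}
\end{align}
By (\ref{mono}), the frequency axis splits into three consecutive intervals: zone I ($\sigma<0$), zone II ($0\le\sigma\le2$) and zone III ($\sigma>2$). In particular, $\sigma$ has exactly one zero $\Omega_D$, which is simple, and $\Omega_D<1$. Theorem 1 now settles the Duffing case.

\begin{theorem}
Let $\Omega_D$ be interior to $I$ and $\eta_0<R(\Omega_D)$. For small $\gamma$, as $h$ ranges over $[\eta_0\gamma,\infty)$, the amplitude profile of the Duffing equation has exactly one singular point over $I$. It is an isolated point, with $\Omega=\Omega_D+O(\gamma)$ and $h=\gamma R(\Omega_D)+O(\gamma^2)$.
\end{theorem}

For the effective equation, $\dot\Phi/\Phi=\beta-\sigma$, where
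\begin{equation}
\beta=\frac{\dot T}T=2-\frac{XD'}D=1-\frac{X^2-a^2}D . \label{beta}
\end{equation}
We count the zeros of $\beta-\sigma$ in each zone, always with multiplicities.

\subsection{Zone I: at most three zeros}

A zero in this zone has $\beta<0$, hence $X>a$. With $g=1/(1-\sigma)$, it is a zero of $D-(X^2-a^2)g$. As $D$ is quadratic, it suffices by Rolle's theorem to show that $[(X^2-a^2)g]'''>0$ for $X>a$.

By (\ref{pt1}) and (\ref{n}), throughout zone I we have $\xi<\frac1{12}$, $n>7$ and $-\frac54n-2<\dot n<0$. Differentiating (\ref{n}) gives $\ddot n>-3\xi n^2>-n^2/4$. Therefore
\[
\ddot\xi=\xi(n^2+\dot n)>\dot\xi,\qquad \dddot\xi=\xi(n^3+3n\dot n+\ddot n)>\xi n(n^2-4n-6)>0 .
\]
Moreover $0<p<1$ and $0<\dot p<\frac32$, so that $\dot\xi<\dot\sigma$. From (\ref{pr}),
\begin{align*}
\ddot p&=-\dot\xi p+(1-\xi)\dot p-2\sigma r>-\dot\xi,\\
\dddot p&=-\ddot\xi p-2\dot\xi\dot p+(1-\xi)\ddot p-2\dot\sigma r+4\sigma^2r>-\ddot\xi-4\dot\xi-\dot\sigma .
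\end{align*}
Hence $\ddot\sigma>0$ and $\ddot\xi<\ddot\sigma+\dot\xi$, which gives $\dddot\sigma>-\ddot\sigma-6\dot\sigma$. Now
\[
\dot g=g^2\dot\sigma,\qquad \ddot g=g^2\ddot\sigma+2g^3\dot\sigma^2,\qquad \dddot g=g^2\dddot\sigma+6g^3\dot\sigma\ddot\sigma+6g^4\dot\sigma^3 ,
\]
so $\ddot g>0$ and $\dddot g+6\ddot g+8\dot g>0$. The claim follows from the identity
\[
X\left[(X^2-a^2)g\right]'''=\frac{3a^2}{2X^2}\,\ddot g+\frac18\left(1-\frac{a^2}{X^2}\right)\left(\dddot g+6\ddot g+8\dot g\right).
\]

\subsection{Zone II: at most one zero}

From (\ref{beta}), $\frac12\dot\beta=(2-\beta)(1-\beta)-2T^2$ and $T^2\ge1-\beta$. Thus $\dot\beta\le0$ whenever $0\le\beta\le2$. By (\ref{mono}), the derivative of $\beta-\sigma$ is negative at each of its zeros in zone II. So there is at most one zero, and it is simple.

\subsection{Zone III: at most three zeros}

Put $F=X^2R^2$, so that $\Phi^2=F/D$, and let $\delta=\sigma-2>0$, $\rho=\sigma-1>1$. Differentiation gives
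\begin{gather*}
XF'=-\delta F,\qquad X^2F''=\left(\delta\rho-\tfrac12\dot\sigma\right)F,\qquad X^3F'''=-\tfrac14SF,\\
S\equiv\ddot\sigma-6\rho\dot\sigma+4\rho(\rho^2-1).
\end{gather*}
We show that $F''<0$ in the part of zone III where $\xi<1$, and that $S$ has at most one zero in the remaining part.

\emph{The part $\xi<1$.} Since $dv/ds=1-\xi$ decreases, $v$ is concave in $s$. Its tangent at the point (\ref{pt2}) gives $v<0.695+0.004\pi/2$, so $p<2.11$ for all $\Omega$. Hence $0<\delta<\xi-0.89<0.11$ and $0.544<y<0.578$. By (\ref{sdot}) and (\ref{sys}),
\[
\dot\sigma>\dot\xi>6y^2(1-y)(3y-1)>0.4>2\delta\rho ,
\]
and so $F''<0$.

\emph{Three estimates for $\xi\ge1$.} We claim that
\begin{equation}
\dot w<0,\qquad \ddot w\ge3\dot w,\qquad \dot\xi+r<4. \label{three}
\end{equation}
Here $y\ge1/\sqrt3$, $j<0.22$ and $0<\dot y<\frac43y$. From (\ref{sys}) and (\ref{w}),
\[
-\dot w=36y^2(1-y)^3(3y-1)+24y^2jq,\qquad q=15y^2-16y+9-8j .
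\]
Since $q>15y^2-16y+7>4.4y$, both terms are positive. This is the first estimate.

For the second, it suffices that each term has logarithmic derivative at most $3$. That of the first term is $\left(\frac2y+\frac3{3y-1}-\frac3{1-y}\right)\dot y$. The bracket decreases in $y$ from the value $2\sqrt3-3$, so the product is less than $1$. The logarithmic derivative of $y^2j$ is $-9y^2+4y-3+8j<-9y^2+4y-1$. Also
\[
\dot q=(30y-16)\dot y+8(1+y)(1+3y)j<46y^2-\tfrac{40}3y+2<35y^2 ,
\]
so $\dot q/q<8y$. The sum is less than $3-(3y-2)^2$, as required.

Finally, $w$ is decreasing and is less than $0.62+8\cdot0.22$ at $\xi=1$. Therefore $\dot\xi+r\le w+1+\frac12<4$.

\emph{Zeros of $S$ for $\xi\ge1$.} By (\ref{sdot}), $\dot\sigma>-2\delta$, and
\begin{align}
\ddot\sigma&=\dot w-2\sigma r-\dot\xi\delta-(\xi-1)\dot\sigma, \label{s2}\\
\dddot\sigma&=\ddot w+4\sigma^2r-\ddot\xi\delta-2(\dot\xi+r)\dot\sigma-(\xi-1)\ddot\sigma . \label{s3}
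\end{align}
Consider a point where $S=0$. There $\ddot\sigma<0$: this follows from (\ref{s2}) if $\dot\sigma\ge0$, and from $S=0$ if $\dot\sigma<0$. Hence $\dot\sigma<\frac23(\rho^2-1)$. We now estimate
\[
\dot S=\dddot\sigma-6\rho\ddot\sigma+(12\rho^2-4)\dot\sigma-6\dot\sigma^2 .
\]
Since $\ddot\xi=\dot w+(4-2\xi)\dot\xi<2\dot\xi$, Eqn. (\ref{s3}) gives $\dddot\sigma\ge\ddot w-2\dot\xi\delta-2(\dot\xi+r)\dot\sigma$. Next, $-6\rho\ddot\sigma\ge-3\ddot\sigma-3\rho\ddot\sigma$. We use (\ref{s2}) for the first of these two terms and $S=0$ for the second:
\[
-6\rho\ddot\sigma\ge-3\dot w+3\dot\xi\delta+3(\xi-1)\dot\sigma+12\rho^2(\rho^2-1)-18\rho^2\dot\sigma .
\]
Adding, and using (\ref{three}), we obtain
\[
\dot S\ge12\rho^2(\rho^2-1)-\Gamma\dot\sigma-6\dot\sigma^2,\qquad \Gamma=6\rho^2+4+2(\dot\xi+r)-3(\xi-1),
\]
where $0<\Gamma<6\rho^2+12$. If $0\le\dot\sigma<\frac23(\rho^2-1)$, the right-hand side is at least $\frac{16}3(\rho^2-1)^2>0$. If $-2\delta<\dot\sigma<0$, it exceeds $24\rho^2\delta-24\delta^2>0$. Thus $\dot S>0$ at every zero of $S$. So $S$ has at most one zero, and it is simple.

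\emph{The count.} Critical points of $\Phi$ in zone III are the zeros of $M=D-D'F/F'$. They lie in the subinterval where $D'<0$. We have
\[
M'=\frac{F}{F'^2}V,\qquad V=D'F''-2F',\qquad V'=D'F''' .
\]
On that subinterval $V>0$ where $\xi<1$, and $V'$ has at most one zero where $\xi\ge1$. Hence $V$ has at most two zeros and $M$ at most three.

\subsection{Classification}

A critical point in zone I has $X>a$. One in zone III has $D'<0$, hence $X<a$. Zone I lies to the left of zone III, so at most one of these two zones contains critical points. The total multiplicity is therefore at most four. It is odd, because $\Phi>0$ tends to zero at both ends of the axis. Hence it equals one or three.

If $H^2\ge2a$, then $0<\beta<2$ everywhere. Only zone II contributes, and there is one critical point.

Let $a\le\frac1{25}$. For $a\le X\le\frac14$ we have $-1<\sigma<-1+\frac1{12}+\frac\pi4\tanh\frac\pi4<-0.4$, by (\ref{bounds}) and (\ref{pt1}). So $\frac12<g<\frac57$, and $\dot\Phi$ has the sign of $H^2-B(X)$, where
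\[
B(X)=\left[(X^2-a^2)g-(X-a)^2\right]/X .
\]
We find $B(a)=0$, $B(\sqrt3a)>(2-\sqrt3)a>a/4$ and $B(\frac14)<0$. For $H^2\le a/4$ the signs of $\dot\Phi$ are therefore $+,-,+,-$, which gives three simple critical points.

For $H^2=\max_{[a,1/4]}B$ the function $\dot\Phi$ has a zero of even order, hence of order two. At this zero $\partial\beta/\partial H\ne0$. By the implicit function theorem, the equations $\dot\Phi_\gamma=\ddot\Phi_\gamma=0$ can be solved for $(\Omega,H)$ when $\gamma$ is small. This gives a cusp.

Finally, let $H$ be fixed and $a\to\infty$. At the point (\ref{pt2}) we have $\beta\to2<\sigma$. At $X=a-H\sqrt a$ we have $\beta>\sqrt a/(2H)$, while $\sigma$ is bounded. The signs are again $+,-,+,-$.

By Rolle's theorem the bound on the total multiplicity passes from $\Phi$ to $\Phi_\gamma$ on $I$, and simple zeros persist. We arrive at:

\begin{theorem}
Let $a,H,\eta_0>0$ be arbitrary and let $\gamma$ be small enough. As $h$ ranges over $[\eta_0\gamma,\infty)$, the amplitude profile of the effective equation passes through at most three singular points, and it never has more than two isolas. If $\eta_0$ is below the critical values of $RT$, then:
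\begin{enumerate}
\item[(i)] for $H^2\ge2a$ there is exactly one singular point, an isolated point;
\item[(ii)] for $a\le\frac1{25}$, $H^2\le a/4$, and also for each $H$ and all large $a$, there are exactly two isolated points and one self-intersection, at which one isola splits into two;
\item[(iii)] for each $a\le\frac1{25}$ a cusp occurs at suitable values of $H$ and $h$.
\end{enumerate}
\end{theorem}

The number of critical points of $\Phi$ can change only where $F-\lambda D$ has a zero of order at least three for some constant $\lambda$. The boundary between the cases of one and of three critical points therefore lies on the curve
\[
H^2-2a=\frac{2F'}{F''}-2X,\qquad a^2=X^2+\frac{2(F-XF')}{F''},
\]
parametrized by $X$.

\section{Metamorphoses of the amplitude profiles: the exact equation}

For $\vartheta>0$ the term $\vartheta\Lambda$ in (\ref{normal}) is of the same order as $RT$. For small $H$ it has peaks at the frequencies
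\[
\Omega_\ell=3\sqrt a/\ell,\qquad \ell=1,3,5,\dots,
\]
where the $\ell$-th harmonic of the absorber is in resonance with the main mass. Internal resonances of this kind are known to produce tongues of free periodic orbits \cite{Lee} and isolas of the forced response \cite{Kue}. We determine exactly which of them cut the $1:3$ profile.

Fix $a,\vartheta,\eta>0$. Let $T_0=X/|X-a|$ and $\mathcal O=\{\Omega:RT_0>\eta\}$. This set contains $\Omega_3=\sqrt a$ and has compact closure in $(0,\infty)$. We make three generic assumptions:
\begin{equation}
\eta\text{ is a regular value of }RT_0,\qquad \Omega_\ell\notin\partial\mathcal O,\qquad \vartheta a\,b_3(\sqrt a)\ne1. \label{generic}
\end{equation}
Since $\Phi\le RT<RT_0$, we have $\Phi<\eta$ outside $\mathcal O$.

Let $H\to0$. Only finitely many $\Omega_\ell$ lie in $\mathcal O$, and we surround them by small fixed neighbourhoods. The weights $c_\ell$ and their derivatives decay exponentially in $\ell$. So the nonresonant terms of $\Lambda$ sum to $O(H)$, together with their derivatives. Outside the neighbourhoods $\Phi\to RT_0$ in $C^1$, and $\Phi-\eta$ has exactly one simple zero near each point of $\partial\mathcal O$.

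Near $\Omega_\ell$ we use the coordinate $x=1-a/(\ell\omega)^2$, for which $T(\ell\omega)^{-2}=x^2+H^2/(\ell\omega)^2$. If $\ell\ne3$, then
\[
\Phi-\eta=\phi\,T(\ell\omega)^2\left[x^2-H\left(\frac{\vartheta c_\ell}\phi-\frac H{(\ell\omega)^2}\right)\right],\qquad \phi=RT_0-\eta+O(H)>0 .
\]
The inner bracket is bounded in $C^1$ and bounded away from zero. Hence there are exactly two simple zeros, at $x$ of order $\pm\sqrt H$, with a gap in the profile between them.

If $\ell=3$, put $t=1/T(\Omega)$, which is small in the neighbourhood. Then
\[
t^2(\Phi-\eta)=Rt-\vartheta Hc_3-(\eta+O(H))t^2 .
\]
This quadratic has one root near $R/\eta$, which is not reached. Its other root is $t_-=H(\vartheta c_3/R+O(H))$. By (\ref{R}), $c_3/R=\Omega b_3$. Thus $\Phi-\eta$ is a positive multiple of
\[
t^2-t_-^2=x^2-H^2\left[(\vartheta\Omega b_3)^2-\Omega^{-2}+O(H)\right].
\]
There is one gap, with simple endpoints, if $\vartheta a\,b_3(\sqrt a)>1$, and none otherwise.

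For $\vartheta=0$ there are no gaps. All the zeros found are simple, so they persist for $\Phi_\gamma$. This proves:

\begin{theorem}
Assume (\ref{generic}), and let $N_0$ be the number of components of $\mathcal O$. For every small enough $H>0$, and then for every small enough $\gamma$, the effective equation has exactly $N_0\le2$ isolas of $1:3$ solutions. The exact equation (\ref{exact}) has exactly
\[
N=N_0+\#\{\ell\ \mathrm{odd},\ \ell\ne3:\ \Omega_\ell\in\mathcal O\}+\chi
\]
such isolas, where $\chi=1$ if $\vartheta a\,b_3(\sqrt a)>1$ and $\chi=0$ otherwise.
\end{theorem}

As $\Omega\to0$ we have $RT_0\sim3\pi\Omega^3/(2\sqrt2\,a)$. Counting the $\Omega_\ell$ in $\mathcal O$, we obtain
\[
N\sim\frac3{2\sqrt2}\left(\frac{3\pi\sqrt a}\eta\right)^{1/3}\qquad(\eta\to0).
\]

The number of self-intersections is unbounded as well. Take $\vartheta=\vartheta_0H$ and any finite set of odd $\ell\ne3$, and put $\ell\omega=\sqrt a+H\zeta/2$. As $H\to0$,
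\[
\Phi\to(RT_0)(\Omega_\ell)-\frac{\vartheta_0\,a\,c_\ell(\Omega_\ell)}{1+\zeta^2}
\]
in $C^2$ for bounded $\zeta$. If $\vartheta_0$ is small, each limit has a positive nondegenerate minimum. By Theorem 1, for small $H$ and then small $\gamma$, each of these minima is a self-intersection of the true profile at a suitable $h$.

\section{Analytical computations: the KBM profile}

Self-intersections also occur in the approximate profile of \cite{KO12}, at finite $h$ and $\gamma$. In this Section $A$ is the amplitude of the subharmonic, as in that paper, and the profile is
\[
\tfrac19h^2X+\left(\tfrac34A^2+\tfrac32C^2-\tfrac19X-1\right)^2=\left(\tfrac34AC\right)^2,\qquad C^2=\frac{\gamma^2T^2}{\left(\frac34A^2-X-1\right)^2}.
\]
Put $X=9(1+\epsilon)$, $u_1=\frac34A^2-\frac47(2+\epsilon)$ and $u_2=\frac34C^2-\frac27(2+\epsilon)$. The profile becomes
\begin{equation}
(7h^2-4)(1+\epsilon)=\epsilon^2-7(u_1^2+3u_1u_2+4u_2^2). \label{KBM}
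\end{equation}
For any $a$ and $H$, choose
\[
h=\frac2{\sqrt7},\qquad \gamma=\frac{248}{7\sqrt{21}\;T(3)} .
\]
Then $\epsilon=u_1=u_2=0$ at $\Omega=3$, $A^2=\frac{32}{21}$, so this is a singular point.

To first order, $u_2=\frac4{31}u_1+\frac47\left(\beta-\frac{149}{62}\right)\epsilon$, where $\beta$ is the value of (\ref{beta}) at $\Omega=3$. Completing the square in $u_1$, we find that the quadratic part of the right-hand side of (\ref{KBM}) is a negative square plus
\[
\left[1-\frac{(62\beta-149)^2}{1397}\right]\epsilon^2 .
\]
The point is thus a self-intersection if $(62\beta-149)^2<1397$, and an isolated point if the inequality is reversed. The Duffing case has $\beta=0$ and gives an isolated point. The values $a=11$, $H=2$ have $\beta=2$ and give a self-intersection.

\section{Summary and discussion}

We have described the $1:3$ resonance of (\ref{model}) in terms of true periodic solutions. For weak forcing the Duffing equation has one singular point, of the isolated kind observed in \cite{KO12}. The effective equation, whose analysis was left open there, has at most three for all $a$ and $H$, and exhibits self-intersections and cusps.

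The exact equation can have arbitrarily many isolas. The term dropped in passing to the effective equation is of the same order as the force. It changes the topology of the profile even when $\kappa$, $H$ and $a$ are all small.

Theorems 1--4 require $h/\gamma\ge\eta_0$ and $\gamma$ below a bound that depends on the other parameters and that we have not estimated. In particular, they do not cover the numerical example of \cite{KO12}, where $\gamma\approx2.2$. Section 6 needs no smallness, but it concerns the approximate profile. We have not studied stability, or subharmonics confined to one well.

\end{document}
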